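\documentclass[10pt]{article}

\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\T}{\mathbb{T}^d}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title{A short construction of weak solutions to the compressible non-Newtonian Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Pokorn\'y and Szlenk on the existence of weak solutions
to the Stokes system for a compressible non-Newtonian fluid. The approximate problem is an
ordinary differential equation, and there is a single limit passage. Higher integrability of the
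density is proved only for the limit. Both this bound and the identification of the pressure
follow from one pointwise observation: wherever the fluid is being compressed, the pressure is
smaller than the effective viscous flux.
\end{abstract}

\section{Introduction}

The slow motion of a compressible fluid with density $\varrho\geq0$ and velocity $u$ on the torus
$\T=\R^d/\mathbb{Z}^d$ is modelled by the system
\begin{equation}\label{main}
\begin{aligned}
\varrho_t+\ddiv(\varrho u)&=0,\\
-\mu_1\Delta u-\mu_1\nabla\ddiv u-\ddiv A+\nabla\varrho^\gamma&=0,
\end{aligned}
\qquad\quad \varrho_{|t=0}=\varrho_0,\qquad \int_{\T}u\dd x=0.
\end{equation}
Here $\mu_1>0$ and $\gamma\geq1$ are constants. The non-Newtonian part of the stress is
\begin{equation}\label{stress}
A=\mu_0(|\D u|)\D u+\lambda(|\ddiv u|)\ddiv u\,\mathbb{I},
\end{equation}
where $\D u$ is the symmetric gradient. We suppose that
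\begin{equation}\label{visc}
0\leq\mu_0(z),\lambda(z)\leq\frac{C_0}{z}\ \text{ for }z>0,\qquad
B\mapsto\mu_0(|B|)B\ \text{ and }\ s\mapsto\lambda(|s|)s\ \text{ are monotone.}
\end{equation}
This covers viscosities of Herschel--Bulkley type, such as $\mu_0(z)=1/z$.

For nonlinear stresses, oscillations of the density are usually excluded by means of strong
information on $\ddiv u$. Mamontov \cite{Mam} worked with stresses which make the velocity
gradient exponentially integrable, and Feireisl, Liao and M\'alek \cite{FLM} with stresses which
keep $\ddiv u$ bounded. Bresch and Burtea \cite{BB} treated the Stokes system with a linear
anisotropic stress without such information. Their argument uses compactness of the velocity in
time, which they derive from linearity. See Burtea and Szlenk \cite{BS} for a discussion of this
obstacle and for steady non-Newtonian flows.

Weak solutions to \eqref{main}--\eqref{visc} were constructed by Pokorn\'y and Szlenk \cite{PS}.
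They add diffusion and damping to the continuity equation and a high power of the Laplacian to
the momentum equation, solve the resulting system by Schauder's theorem and parabolic regularity,
and remove the added terms in two limit passages. The second passage requires uniform bounds on
the approximate densities in every $L^p$, a $BMO$ estimate, and a logarithmic inequality for
$BMO$ functions from \cite{Sz}. Our purpose is to prove their theorem without these tools.

\subsection{Main result and structure of the paper}

For symmetric matrices $B$ put
\[
F(B)=\int_0^{|B|}z\mu_0(z)\dd z+\int_0^{|\operatorname{tr}B|}z\lambda(z)\dd z .
\]
By \eqref{visc}, both integrands are nonnegative, nondecreasing and bounded. Hence $F$ is convex,
even and Lipschitz, say with constant $L$. We read \eqref{stress} as $A\in\partial F(\D u)$. If
the two maps in \eqref{visc} are continuous, then $F\in C^1$ and this is literally
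\eqref{stress}. Otherwise it is \eqref{stress} with the jumps filled in, as is needed for
$\D u/|\D u|$ on the set $\{\D u=0\}$; compare the closing remark of \cite{PS}.

Let $Q_t=(0,t)\times\T$, and let $V$ be the space of vector fields in $H^1(\T)$ with zero mean.
A \emph{weak solution} is a pair $0\leq\varrho\in L^{2\gamma}(Q_T)$, $u\in L^2(0,T;V)$ such that
\begin{equation}\label{cont}
\int_{Q_T}\varrho\,(\varphi_t+u\cdot\nabla\varphi)\dd x\dd t
+\int_{\T}\varrho_0\,\varphi(0,\cdot)\dd x=0
\qquad\text{for all }\varphi\in C_c^\infty([0,T)\times\T),
\end{equation}
and the second equation of \eqref{main} holds in distributions for some $A\in L^\infty(Q_T)$ with
$A\in\partial F(\D u)$ almost everywhere.

\begin{thm}[{\cite[Theorem 1.1]{PS}}]\label{th}
Assume \eqref{visc}, $\gamma\geq1$ and $0\leq\varrho_0\in L^\infty(\T)$. For every $T>0$, system
\eqref{main} has a weak solution such that, for all $1\leq p<\infty$,
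\[
\|\nabla u\|_{L^2(Q_T)}+\|\ddiv u\|_{L^\infty(0,T;L^p)}+\|\varrho\|_{L^\infty(0,T;L^p)}
\leq C(p,T).
\]
The constant depends also on the data, and may grow without bound with $p$ and $T$.
\end{thm}

The simplification comes from passing to the limit first and estimating afterwards. Let $\pi$ be
the weak limit of the approximate pressures and let $G=\pi-2\mu_1\ddiv u$ be the effective
viscous flux. Trivially, $\pi\leq G$ on the set $\{\ddiv u<0\}$. Only this set contributes to the
growth of the $L^p$ norms of $\varrho$ and of the integral of $\pi-\varrho^\gamma$, so both are
controlled by $G$ before we know that $\pi=\varrho^\gamma$. The approximation therefore has to
preserve only the energy identity and the bound on $G$, and a plain mollification does so.

Several ingredients are borrowed. The singular integral formula for the flux is that of
\cite{PS}, and the comparison of total energies follows \cite{FLM,PS}. The velocity and the
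pressure are mollified, along with further regularizations, in \cite{BB,BS}. Lagrangian variables
are used for the Newtonian Stokes system in \cite{Sz}. The passage $q\to\infty$ in
Section~\ref{ident} is a form of Yudovich's argument \cite{Yu}.

Section~\ref{apriori} contains the estimates, stated so that they apply to weak limits. In
Section~\ref{approx} we solve the approximate problem, and in Section~\ref{compact} we complete
the proof of Theorem~\ref{th}.

\subsection{Preliminaries}

An integral without a domain is taken over $\T$, and we omit $\mathrm{d}x$ and $\mathrm{d}t$ when
no confusion can arise. We write $a_-=\max\{-a,0\}$. By $\omega_\eps$ we denote a smooth, even,
nonnegative mollifier in $x$ supported in the ball of radius $\eps$. The potential energy is
\[
H(z)=\frac{z^\gamma}{\gamma-1}\quad\text{if }\gamma>1,\qquad H(z)=z\ln z\quad\text{if }\gamma=1 .
\]
It is convex, $H(0)=0$, $H\geq-1$ and $zH'(z)-H(z)=z^\gamma$. Replacing $t$, $u$, $F$ by
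$t/\mu_1$, $\mu_1u$, $\mu_1F(\cdot/\mu_1)$, we may assume that $\mu_1=1$.

We use two classical facts.

\paragraph{The Calder\'on--Zygmund inequality.}
Let $R_{ij}$ be the Fourier multiplier on $\T$ with symbol $k_ik_j/|k|^2$ for $k\neq0$ and $0$
for $k=0$. Then (see \cite[Theorem 6.2.7 and Section 4.3]{Gr})
\begin{equation}\label{CZ}
\|R_{ij}f\|_{L^q}\leq C_d\,q\,\|f\|_{L^q},\qquad 2\leq q<\infty .
\end{equation}

\paragraph{Renormalization.}
Let $0\leq\varrho\in L^2(Q_T)$ and $u\in L^2(0,T;V)$ satisfy \eqref{cont}. If
$b\in C^1([0,\infty))$ and the functions $b'$ and $zb'-b$ are bounded, then for a.e.\ $t$
\begin{equation}\label{ren}
\int b(\varrho(t))-\int b(\varrho_0)=-\int_{Q_t}\big(\varrho b'(\varrho)-b(\varrho)\big)\ddiv u .
\end{equation}
This is due to DiPerna and Lions \cite{DL}. One mollifies the equation, multiplies it by
$b'(\omega_\eps*\varrho)$, and uses that
$\ddiv((\omega_\eps*\varrho)u)-\omega_\eps*\ddiv(\varrho u)\to0$ in $L^1(Q_T)$, see
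\cite[Lemma 2.3]{Li}.

\section{A priori estimates}\label{apriori}

In this section $u\in L^2(0,T;V)$, $A\in L^\infty(Q_T)$ and $\pi\in L^2(Q_T)$ are any functions
satisfying
\begin{equation}\label{lin}
-\Delta u-\nabla\ddiv u-\ddiv A+\nabla\pi=0,\qquad |A|\leq L,\qquad \pi\geq0,\qquad
\int\pi(t)\leq\int\varrho_0^\gamma\ \text{ for a.e. }t.
\end{equation}
No constitutive relation is imposed on $A$ or $\pi$.

\begin{lem}\label{flux}
There is $K\geq1$, depending only on $d$, $L$ and $\int\varrho_0^\gamma$, such that
$G=\pi-2\ddiv u$ satisfies
\begin{equation}\label{Gq}
\|G\|_{L^\infty(0,T;L^q)}\leq Kq\qquad\text{for }1\leq q<\infty .
\end{equation}
Moreover, for every $s>0$,
\begin{equation}\label{key}
\pi^s\,(\ddiv u)_-\leq|G|^{1+s}\qquad\text{a.e. in }Q_T .
\end{equation}
\end{lem}

\begin{proof}
The divergence of \eqref{lin} reads $\Delta G=\ddiv\ddiv A$. Thus
$G=\int\pi+\sum_{i,j}R_{ij}A_{ij}$, and \eqref{CZ} gives \eqref{Gq}. Where $\ddiv u\geq0$, the
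left side of \eqref{key} vanishes. Elsewhere $G=\pi+2(\ddiv u)_-$ dominates both $\pi$ and
$(\ddiv u)_-$.
\end{proof}

\begin{lem}\label{dens}
Suppose in addition that $\varrho\geq0$ satisfies \eqref{cont} and $\varrho^\gamma\leq\pi$. Then
$\|\varrho\|_{L^\infty(0,T;L^p)}\leq C(p,T)$ for all $p<\infty$, and for a.e.\ $t$
\begin{equation}\label{energy}
\int H(\varrho(t))+\int_{Q_t}\varrho^\gamma\ddiv u=\int H(\varrho_0).
\end{equation}
\end{lem}

\begin{proof}
Since $\varrho\leq1+\pi\in L^2(Q_T)$, we may use \eqref{ren}. For $p>1$ and $k\in\mathbb{N}$, let
$b_k(z)=z^p$ on $[0,k]$, continued by its tangent line for $z>k$. Then
$zb_k'-b_k=(p-1)\min\{z,k\}^p$. By \eqref{ren}, and by \eqref{key} with $s=p/\gamma$,
\begin{equation}\label{trunc}
\int b_k(\varrho(t))-\int b_k(\varrho_0)=-(p-1)\int_{Q_t}\min\{\varrho,k\}^p\ddiv u
\leq(p-1)\int_{Q_T}|G|^{1+p/\gamma}.
\end{equation}
As $b_k(z)\nearrow z^p$, the bound on $\varrho$ follows from \eqref{Gq}. This bound holds for
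every $p$, so $\varrho^p\ddiv u$ is integrable, and the equality in \eqref{trunc} tends to
\[
\int\varrho(t)^p-\int\varrho_0^p=-(p-1)\int_{Q_t}\varrho^p\ddiv u .
\]
If $\gamma>1$, take $p=\gamma$. If $\gamma=1$, subtract $\int\varrho(t)-\int\varrho_0=0$, divide
by $p-1$ and let $p\searrow1$ along a sequence. Dominated convergence applies, because
$|z^p-z|\leq(p-1)(1+z^2)$ for $1<p\leq2$.
\end{proof}

\section{Existence of approximate solutions}\label{approx}

Let $F_\eps$ be the mollification of $F$ at scale $\eps$ by an even nonnegative kernel. It is
smooth, convex and even, with $|F_\eps-F|\leq L\eps$. Its gradient $F_\eps'$ is monotone, and
satisfies $|F_\eps'|\leq L$ and $F_\eps'(B):B\geq0$. We consider the system
\begin{equation}\label{app}
\begin{aligned}
\varrho_t+\ddiv(\varrho v)&=0, &\qquad v&=\omega_\eps*u,\\
-\Delta u-\nabla\ddiv u-\ddiv F_\eps'(\D u)+\nabla\pi&=0, &\qquad \pi&=\omega_\eps*\varrho^\gamma,
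\end{aligned}
\end{equation}
with the original initial density $\varrho_0$.

\begin{prop}\label{exist}
For every $T>0$, system \eqref{app} has a weak solution $0\leq\varrho\in L^\infty(Q_T)$,
$u\in C([0,T];V)$. It conserves mass, the function $E(t)=\int H(\varrho(t))$ is of class $C^1$
with $E(0)=\int H(\varrho_0)$, and
\begin{equation}\label{appen}
-E'(t)=\int\pi\ddiv u\geq\int|\nabla u|^2 .
\end{equation}
\end{prop}

\begin{proof}
Given $\pi\in L^2(\T)$, let $U(\pi)\in V$ be the minimizer of the continuous, coercive and
strictly convex functional
\[
w\mapsto\int\Big(\tfrac12|\nabla w|^2+\tfrac12(\ddiv w)^2+F_\eps(\D w)-\pi\ddiv w\Big).
\]
It solves the momentum equation in \eqref{app} with this $\pi$. Testing the difference of two
such equations by the difference of their solutions, and using the monotonicity of $F_\eps'$, we
get $\|\nabla U(\pi_1)-\nabla U(\pi_2)\|_{L^2}\leq\|\pi_1-\pi_2\|_{L^2}$.

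Our unknowns are the displacement $\xi$ of the particles and the logarithm $\ell$ of the
Jacobian. For $(\xi,\ell)$ in the Banach space $Z=C(\T;\R^d\times\R)$ define
\[
X(y)=y+\xi(y),\qquad
\pi(x)=\int\omega_\eps(x-X(y))\,\varrho_0(y)^\gamma e^{(1-\gamma)\ell(y)}\dd y,
\]
and $u=U(\pi)$, $v=\omega_\eps*u$. The map $(\xi,\ell)\mapsto\pi\in L^2$ is Lipschitz on bounded
subsets of $Z$. Hence so is $(\xi,\ell)\mapsto v\in C^2(\T)$, and so is the right side of the
ordinary differential equation
\[
\frac{\mathrm{d}}{\mathrm{d}t}(\xi,\ell)=\big(v\circ X,\ (\ddiv v)\circ X\big)\quad\text{in }Z,
\qquad(\xi,\ell)(0)=0 .
\]
By the Picard--Lindel\"of theorem there is a solution on a maximal interval $[0,T_*)$, and it is
unbounded if $T_*<\infty$.

Now $X(t,\cdot)$ is the flow of $v\in C([0,T_*);C^2)$. It is therefore a diffeomorphism of $\T$,
with Jacobian $e^{\ell}$ by Liouville's formula. Define $\varrho$ by
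$\varrho(t,X(t,y))=\varrho_0(y)e^{-\ell(t,y)}$. The change of variables $x=X(t,y)$ gives
\[
\pi=\omega_\eps*\varrho^\gamma,\qquad
\int\varrho\,\varphi\dd x=\int\varrho_0\,\varphi(t,X)\dd y,\qquad
E=\int H(\varrho_0e^{-\ell})\,e^{\ell}\dd y
\]
for every smooth $\varphi$. Differentiating the second identity in time, we obtain the weak form
of the continuity equation and the conservation of mass. Differentiating the third, we obtain
\[
-E'=\int(\varrho_0e^{-\ell})^\gamma\,\ell_t\,e^{\ell}\dd y
=\int\varrho^\gamma\ddiv v\dd x=\int\pi\ddiv u\dd x ,
\]
since $\omega_\eps$ is even. The inequality in \eqref{appen} follows by testing the momentum
equation by $u$.

Finally, $E\geq-1$ implies $\int_0^{T_*}\|\nabla u\|_{L^2}^2\dd t\leq E(0)+1$. Thus
$\|(\xi,\ell)(t)\|_Z\leq C\int_0^t\|v\|_{C^1}\leq C(\eps)\sqrt t$, and $T_*=\infty$.
\end{proof}

\section{Compactness}\label{compact}

We attach the index $\eps$ to the objects of Proposition~\ref{exist}, and set
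$A_\eps=F_\eps'(\D u_\eps)$ and $r_\eps=\omega_\eps*\varrho_\eps$.

\subsection{Limit passage with $\eps\to0$}

By \eqref{appen}, $u_\eps$ is bounded in $L^2(0,T;V)$, and the functions $E_\eps$ are
nonincreasing and uniformly bounded. Moreover
$\int\pi_\eps(t)=\int\varrho_\eps(t)^\gamma\leq\int\varrho_0^\gamma$, by \eqref{appen} if
$\gamma>1$ and by conservation of mass if $\gamma=1$. So $(u_\eps,A_\eps,\pi_\eps)$ satisfies
\eqref{lin}, and \eqref{Gq} with $q=2$ shows that $\pi_\eps$ is bounded in $L^2(Q_T)$. Jensen's
inequality gives $r_\eps^\gamma\leq\pi_\eps$, hence $r_\eps$ is bounded in $L^2(Q_T)$ too. Along
a sequence $\eps\to0$ we therefore have
\[
u_\eps\rightharpoonup u\ \text{ in }L^2(0,T;V),\qquad
(r_\eps,\pi_\eps)\rightharpoonup(\varrho,\pi)\ \text{ in }L^2(Q_T),\qquad
A_\eps\rightharpoonup^*A\ \text{ in }L^\infty(Q_T),
\]
and, by Helly's theorem, $E_\eps(t)\to E(t)$ for every $t$. The triple $(u,A,\pi)$ satisfies
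\eqref{lin}. The constraints $r_\eps\geq0$, $r_\eps^\gamma\leq\pi_\eps$ define a closed convex
subset of $L^2(Q_T)^2$, so $\varrho\geq0$ and $\varrho^\gamma\leq\pi$.

We claim that $(\varrho,u)$ satisfies \eqref{cont}. We have
\[
\partial_tr_\eps=-\ddiv\big(\omega_\eps*(\varrho_\eps v_\eps)\big),\qquad
\int_{Q_T}\varrho_\eps|v_\eps|\leq\int_{Q_T}r_\eps|u_\eps|\leq C .
\]
Thus each Fourier coefficient of $r_\eps$ is bounded in $W^{1,1}(0,T)$, and so converges strongly
in $L^2(0,T)$. The modes $|k|>N$ contribute at most $C/N$ to the norm of $r_\eps-\varrho$ in
$L^2(0,T;H^{-1})$. Consequently $r_\eps\to\varrho$ strongly in this space, and
$r_\eps u_\eps\to\varrho u$ when tested against smooth functions. Next, as $\varrho_\eps\geq0$,
every smooth $\psi$ satisfies
\[
|\omega_\eps*(\varrho_\eps\psi)-r_\eps\psi|\leq\eps\|\nabla\psi\|_{L^\infty}\,r_\eps .
\]
Using this with $\psi=\varphi_t$ and $\psi=\nabla\varphi$, we find
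\[
\begin{aligned}
-\int\varrho_0\,\varphi(0,\cdot)=\int_{Q_T}\varrho_\eps(\varphi_t+v_\eps\cdot\nabla\varphi)
&=\int_{Q_T}\Big(\omega_\eps*(\varrho_\eps\varphi_t)
+u_\eps\cdot\omega_\eps*(\varrho_\eps\nabla\varphi)\Big)\\
&=\int_{Q_T}r_\eps(\varphi_t+u_\eps\cdot\nabla\varphi)+O(\eps),
\end{aligned}
\]
and the claim follows. Lemmas~\ref{flux} and~\ref{dens} now apply to $(\varrho,u,A,\pi)$.

\subsection{Identification of the pressure and the stress}\label{ident}

Introduce the defects of the pressure and of the energy,
\[
\delta=\pi-\varrho^\gamma,\qquad h(t)=E(t)-\int H(\varrho(t)).
\]
Then $0\leq\delta\leq\pi$, and for a.e.\ $t$
\begin{equation}\label{defects}
h(t)\geq0,\qquad\int\delta(t)=(\gamma-1)h(t).
\end{equation}
Indeed, if $\gamma>1$, both statements follow by passing to the weak limit in
$(\gamma-1)E_\eps=\int\pi_\eps$. If $\gamma=1$, then $\pi_\eps=r_\eps$ and so $\delta=0$. In this
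case $E_\eps\geq\int H(r_\eps)$ by Jensen's inequality, and weak lower semicontinuity shows that
$h$ has a nonnegative integral over every time interval.

Fix $t$ and test the momentum equation in \eqref{app} by $w_\eps=u_\eps-u$ on $Q_t$. By convexity,
\[
A_\eps:\D w_\eps\geq F_\eps(\D u_\eps)-F_\eps(\D u)\geq F(\D u_\eps)-F(\D u)-2L\eps ,
\]
so $\liminf\int_{Q_t}A_\eps:\D w_\eps\geq0$ by weak lower semicontinuity. Since
$w_\eps\rightharpoonup0$ and $\pi_\eps\rightharpoonup\pi$, we obtain
\[
\int_{Q_t}\pi_\eps\ddiv u_\eps\geq\int_{Q_t}\pi\ddiv u+\int_{Q_t}|\nabla w_\eps|^2-o(1).
\]
By \eqref{appen}, the left side tends to $\int H(\varrho_0)-E(t)$. By \eqref{energy}, this equals
$\int_{Q_t}\varrho^\gamma\ddiv u-h(t)$ for a.e.\ $t$. Hence, for a.e.\ $t$,
\begin{equation}\label{compare}
h(t)+\limsup_{\eps\to0}\int_{Q_t}|\nabla w_\eps|^2\leq-\int_{Q_t}\delta\ddiv u
\leq\int_{Q_t}\delta\,(\ddiv u)_-=:Y(t).
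\end{equation}

We show that $Y\equiv0$. This function is absolutely continuous and nondecreasing, and
$\int\delta(t)\leq\gamma Y(t)$ by \eqref{defects} and \eqref{compare}. Let $q\geq2$. We use
$\delta\leq\delta^{1-1/q}\pi^{1/q}$, then \eqref{key} with $s=1/q$, H\"older's inequality and
\eqref{Gq}:
\[
Y'\leq\int\delta^{1-1/q}|G|^{1+1/q}
\leq(\gamma Y)^{1-1/q}\big(K(q+1)\big)^{1+1/q}\leq4\gamma K^2q\,Y^{1-1/q}.
\]
Thus for every $\kappa>0$ the function $(Y+\kappa)^{1/q}$ is Lipschitz on $[0,T]$ with constant
$4\gamma K^2$. Letting $\kappa\to0$ and then $q\to\infty$, we see that the indicator function of
$\{Y>0\}$ is Lipschitz, and therefore constant. As $Y(0)=0$, we conclude that $Y\equiv0$.

By \eqref{defects} and \eqref{compare}, it follows that $\pi=\varrho^\gamma$ and that
$\nabla u_\eps\to\nabla u$ strongly in $L^2(Q_t)$ for every $t<T$. For a fixed symmetric matrix
$B$ we can then pass to the weak limit in $L^1(Q_t)$ in the inequality
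$F_\eps(B)\geq F_\eps(\D u_\eps)+A_\eps:(B-\D u_\eps)$. This yields
\[
F(B)\geq F(\D u)+A:(B-\D u)\qquad\text{a.e. in }Q_T .
\]
Letting $B$ run through a countable dense set, we get $A\in\partial F(\D u)$ almost everywhere.
So $(\varrho,u)$ is a weak solution to \eqref{main}. The bound on $\nabla u$ is inherited from
\eqref{appen}, the bound on $\varrho$ is Lemma~\ref{dens}, and the bound on
$\ddiv u=\frac12(\varrho^\gamma-G)$ follows from that lemma and \eqref{Gq}. Theorem~\ref{th} is
proved. \qed

\begin{rem}
The proof uses only that $F$ is convex, even and Lipschitz. Theorem~\ref{th} therefore holds for
the constitutive law $A\in\partial F(\D u)$ with any such potential, isotropic or not.
\end{rem}

\end{document}
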